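\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\non}{non}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Generic transpositions and maximal cofinitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and T\"ornquist proved that $\mathfrak a_g$, the least size of a maximal cofinitary group, can have countable cofinality. They iterated a generalization of Zhang's forcing along a two-sided template. We give a shorter proof which uses neither Zhang's forcing nor two-sided templates. The maximal group is obtained after the iteration, by composing generators of an explicit free group with generic involutions. The proof shows, with no assumption on cardinal arithmetic, that every cardinal above the continuum is the common value of $\mathfrak a_g$, $\mathfrak a_p$ and $\mathfrak a_e$ in some ccc extension.
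\end{abstract}

\maketitle

\section{Introduction}

Iteration along a template goes back to Shelah~\cite{Sh}, who used it to build a model of $\mathfrak d<\mathfrak a$. Brendle~\cite{Br03} gave the construction a second side, which adjoins a maximal almost disjoint family of a chosen size, and so obtained a model of $\mathfrak a=\aleph_\omega$. Fischer and T\"ornquist~\cite{FT} carried this over to permutation groups.

A group of permutations of $\omega$ is \emph{cofinitary} if the identity is its only element with infinitely many fixed points. The least size of a cofinitary group which is maximal under inclusion is denoted $\mathfrak a_g$. Our aim is a simpler proof of the main result of~\cite{FT}:

\begin{theorem}[Fischer, T\"ornquist]\label{t.main}
If CH holds and $\lambda$ is singular of cofinality $\omega$, then some ccc poset forces $\mathfrak a_g=\lambda$.
\end{theorem}

The proof in~\cite{FT} is the only earlier one we know of. There the $\lambda$ generators of a maximal group are added by a generalization of Zhang's forcing~\cite{Zh} and are spread through the iteration. They constrain one another, and most of the work goes into reconciling these constraints with the iteration. This is the purpose of two-sided templates, closed sets and strong reductions.

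We avoid this interaction. We first add $\lambda$ Cohen reals and read off from them a free cofinitary group $\Gamma$. Each coordinate of the subsequent iteration adds a dominating real and a set of disjoint transpositions. The latter is generic for one fixed $\sigma$-centered poset, which refers only to $\Gamma$. In the final model we thin out some of these sets along an almost disjoint family and compose the resulting involutions with generators of $\Gamma$. Almost disjointness keeps the group cofinitary, and genericity makes it maximal.

A template is still needed to exclude smaller maximal groups. However, it has only one side, and its size no longer matters, so it need not be fitted to a sequence converging to $\lambda$. We also order the iteration coordinatewise, without reference to the forcing relation. Transitivity, the ccc and the preservation of incompatibility are then immediate, and one short induction gives the complete embeddings.

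Write $\mathfrak a_e$ and $\mathfrak a_p$ for the least sizes of a maximal eventually different family of functions and of permutations, respectively. Countable cofinality is obtained in~\cite{FT} for these cardinals too. The argument below gives the following strengthening of Theorem~\ref{t.main}.

\begin{theorem}\label{t.general}
Let $\mu=(2^{\aleph_0})^+$ and let $\lambda\geq\mu$ be any cardinal. Then some ccc poset forces $\mathfrak b=\mathfrak d=\mu$ and $\mathfrak a_g=\mathfrak a_p=\mathfrak a_e=\lambda$.
\end{theorem}

Several ingredients come from earlier work. The free group acting on finite blocks, and the idea of altering its generators on almost disjoint sets, are from the Borel maximal cofinitary group of Horowitz and Shelah~\cite{HS1}; see also~\cite{Sc}. Templates, the use of decreasing ordinals to keep them well-founded, and the idea of placing a new name at the limit of $\omega_1$ isomorphic names are Shelah's~\cite{Sh}; see also~\cite{Br02,Me}. Lemma~\ref{l.complete} is a version of the completeness lemmas in these papers and in~\cite{Br03,FT}. Moving a name to unused Cohen coordinates is folklore.

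Besides basic forcing theory we use three results: the residual finiteness of free groups, the Erd\H os--Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_{\aleph_0}$, and the inequality $\non(\mathcal M)\leq\mathfrak a_g$ of Brendle, Spinas and Zhang~\cite{BSZ}. Of the last we need only the consequence $\mathfrak b\leq\mathfrak a_g$.

\medskip

{\it Organization of the paper.} The group is constructed in \S2 and the iteration in \S3. In \S4 we specify the template and show that $\mu\leq\mathfrak a_g\leq\lambda$ in the extension. The proof of Theorem~\ref{t.main} is completed in \S5, and that of Theorem~\ref{t.general} in \S6. Throughout, $\mu$ is $(2^{\aleph_0})^+$ as computed in the ground model $V$, and $\lambda\geq\mu$ is a fixed cardinal.

\section{A generic version of the Horowitz--Shelah construction}

The free group on the set of binary strings of length $n$ is infinite and residually finite. So we can recursively choose a finite quotient $\Omega_n$ of it in which no nonempty reduced word of length at most $n$ is trivial, and such that
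\begin{equation}\label{e.growth}
|\Omega_n|\geq n\cdot\sum_{k<n}|\Omega_k|.
\end{equation}
Fix these groups in $V$, identify $\omega$ with their disjoint union, and call them \emph{blocks}. For $c\in2^\omega$, let $e_c$ be the permutation of $\omega$ which acts on each $\Omega_n$ as left multiplication by the image of $c\rest n$.

If $w$ is a group word in the alphabet $2^\omega$, let $w(e)$ be the result of substituting $e_c$ for each letter $c$. When $w$ is reduced and nonempty, $w(e)$ acts on all but finitely many blocks as multiplication by a nonidentity element. Hence it has only finitely many fixed points.

Fix $C\subseteq2^\omega$ of size $\lambda$, and let $\Gamma_C$ be the group generated by $\{e_c:c\in C\}$. By a \emph{pair} we mean, in this section, a two-element subset of $\omega$. Its \emph{height} is the least $n$ such that it meets $\Omega_n$.

\begin{definition}\label{d.Q}
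A condition in $\QQ_C$ has the form $(s,F)$, where $s$ is a finite set of pairs, no two of which meet the same block, and $F\subseteq\Gamma_C$ is finite. We put $(s',F')\leq(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and no pair in $s'\setminus s$ has the form $\{u,h(u)\}$ with $h\in F$.
\end{definition}

This poset is $\sigma$-centered. The union $M$ of the first coordinates of a generic filter is \emph{sparse}, by which we mean that no two of its pairs meet the same block and that, for each $h\in\Gamma_C$, only finitely many of its pairs have the form $\{u,h(u)\}$.

Suppose we are given, for $\gamma<\mu$, distinct reals $c_\gamma\in C$, pairwise almost disjoint infinite sets $J_\gamma\subseteq\omega$, and sparse sets $M_\gamma$. Let $\sigma_\gamma$ be the permutation which transposes each pair of $M_\gamma$ whose height is in $J_\gamma$, and fixes all other points. Put
\[
g_{c_\gamma}=e_{c_\gamma}\sigma_\gamma\quad(\gamma<\mu),\qquad g_c=e_c\quad\text{for all other }c\in C.
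\]
Let $\G$ be the group generated by the $g_c$, and define $w(g)$ in the same way as $w(e)$.

\begin{lemma}\label{l.cofinitary}
$\G$ is a cofinitary group of size $\lambda$.
\end{lemma}

\begin{proof}
It suffices to show that $w(g)$ has finitely many fixed points whenever $w$ is a nonempty cyclically reduced word in the alphabet $C$. Call a nonempty subword of a cyclic rotation of $w$ an \emph{arc}; arcs are reduced. Considering only those $\gamma$ for which $c_\gamma$ occurs in $w$, choose $N$ such that
\begin{enumerate}[(i)]
\item each $n\geq N$ belongs to at most one $J_\gamma$;
\item if $v$ is an arc, $n\geq N$ and $u\in\Omega_n$, then $v(e)(u)\neq u$, and $\{u,v(e)(u)\}$ belongs to no $M_\gamma$.
\end{enumerate}
Write $w(g)$ as a product of factors $e_c^{\pm1}$ and $\sigma_\gamma$. Applying the factors in turn to a fixed point of $w(g)$ produces a closed walk. Each point of the walk is an injective function of the starting point, so only finitely many of these walks visit a block of index below $N$. We show that there are no others.

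Suppose a closed walk visits only blocks of index at least $N$, and let $n$ be the least index it visits. Call a step a \emph{jump} if it applies some $\sigma_\gamma$ and moves the current point. By (ii) for $v=w$, there is a jump. Since only jumps can change the block, some jump ends in $\Omega_n$, and the next jump in the cyclic order (possibly the same one) starts in $\Omega_n$. By the minimality of $n$, both use pairs of height $n$. By (i) they apply the same $\sigma_\gamma$, and by sparseness they use the same pair.

At least one factor $e_c^{\pm1}$ lies between these jumps, since two cyclically adjacent factors $\sigma_\gamma$ could only come from an arc $c_\gamma c_\gamma^{-1}$. So between the jumps the walk applies $v(e)$ for some arc $v$. Thus $v(e)$ sends a point of the pair to a point of the same pair, contrary to (ii).
\end{proof}

\begin{lemma}\label{l.maximal}
Let $f$ be a permutation of $\omega$. Suppose that for some $\gamma$ the set $M_\gamma$ is $\QQ_C$-generic over an inner model containing $f$, $J_\gamma$ and $\QQ_C$. Then $f$ agrees infinitely often with some element of $\G$.
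\end{lemma}

\begin{proof}
Suppose not. Each $e_c$ preserves the blocks, and each $\sigma_\beta$ moves at most two points of any block. So for every word $w$, the permutations $w(e)$ and $w(g)$ differ on at most $2|w|$ points of each block. Hence, for every $h\in\Gamma_C$, the number of points of $\Omega_n$ at which $f$ agrees with $h$ is bounded independently of $n$. The same is then true of $f'=e_{c_\gamma}^{-1}f$.

Let $(s,F)\in\QQ_C$. By \eqref{e.growth}, $f'$ sends at most $|\Omega_n|/n$ points of $\Omega_n$ to earlier blocks. So for every large $n\in J_\gamma$ there is $u\in\Omega_n$ such that $f'(u)$ is not in an earlier block and $f'(u)\neq h(u)$ for all $h\in F\cup F^{-1}\cup\{\mathrm{id}\}$. Then $\{u,f'(u)\}$ is a pair of height $n$, and adding it to $s$ gives an extension of $(s,F)$. By genericity, $\sigma_\gamma(u)=f'(u)$ for infinitely many $u$. For these $u$ we have $g_{c_\gamma}(u)=f(u)$, a contradiction.
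\end{proof}

\section{Iteration along a one-sided template}

\subsection{Templates} For a linear order $L$ and $x\in L$, write $L_x=\{y\in L:y<x\}$.

\begin{definition}\label{d.template}
A \emph{template} is a linear order $L$ together with, for each $x\in L$, a family $\I_x$ of countable subsets of $L_x$, such that
\begin{enumerate}
\item $\I_x$ contains the finite subsets of $L_x$ and is closed under subsets and finite unions;
\item $\I_y\subseteq\I_x$ whenever $y<x$;
\item there is no sequence $\la x_k:k<\omega\ra$ with $\{x_l:l>k\}\in\I_{x_k}$ for all $k$.
\end{enumerate}
An \emph{isomorphism} between subsets $Y,Y'$ of $L$ is an order-preserving bijection $j:Y\to Y'$ such that $A\in\I_x\iff j[A]\in\I_{j(x)}$ for all $x\in Y$ and $A\subseteq Y$.
\end{definition}

Write $A\lhd Y$ if $A\subseteq Y$ and $A\in\I_x$ for some $x\in Y$. This relation is well-founded: if $x_k$ witnessed $Y_{k+1}\lhd Y_k$ for all $k$, then the $x_k$ would violate (3).

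\subsection{The iteration} Fix a template and a $\sigma$-centered poset $\QQ$. At each coordinate we force with $\QQ$ and with the tree version of Hechler forcing, in which the lower bound for the next value may depend on the current stem.

Consider finite partial functions $p$ on $L$ whose values are triples $p(x)=(r^p_x,t^p_x,\Pi^p_x)$, where $r^p_x\in\QQ$, the \emph{stem} $t^p_x$ is in $\omega^{<\omega}$, and $\Pi^p_x$ is a finite set. Put $q\leq p$ if $\dom q\supseteq\dom p$ and
\[
r^q_x\leq r^p_x,\qquad t^q_x\supseteq t^p_x,\qquad\Pi^q_x\supseteq\Pi^p_x\qquad\text{for all }x\in\dom p.
\]
All the posets $\PP_Y$ below carry this order, with $\emptyset$ as the largest element.

\begin{definition}\label{d.iteration}
We define $\PP_Y$, for $Y\subseteq L$, by recursion on $\lhd$.

Once $\PP_A$ is defined, a \emph{promise on $A$} is a pair $(A,\varphi)$, where $\varphi=\la\varphi_s:s\in\omega^{<\omega}\ra$ and each $\varphi_s$ is a function from a maximal antichain of $\PP_A$ to $\omega$. We say that $p$ \emph{obeys} this promise \emph{along} $t\in\omega^{<\omega}$ if for every $k<|t|$ there is $a\in\dom\varphi_{t\rest k}$ such that
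\[
p\leq a\quad\text{and}\quad\varphi_{t\rest k}(a)\leq t(k).
\]
A function $p$ as above belongs to $\PP_Y$ if $\dom p\subseteq Y$ and, for each $x\in\dom p$, every member of $\Pi^p_x$ is a promise on some $A\in\I_x$ with $A\subseteq Y$, and $p$ obeys it along $t^p_x$. Let $\PP=\PP_L$.
\end{definition}

We call $\varphi_s$ \emph{trivial} if it has domain $\{\emptyset\}$ and value $0$; it then imposes no constraint. Let $\supp(p)$ be the union of $\dom p$ and the sets on which the promises of $p$ are made. This set is countable, and $\PP_Y=\{p\in\PP:\supp(p)\subseteq Y\}$.

If $p$ obeys a promise along $t$, then so does every $q\leq p$. The following facts are read off from the definition.

\smallskip
\emph{Restriction.} For $p\in\PP$, obtain $p\rest Y$ by restricting the domain to $Y$ and deleting the promises on sets $A\not\subseteq Y$. If $p\leq a\in\PP_Y$ then $p\rest Y\leq a$, and so $p\rest Y\in\PP_Y$. In particular, two members of $\PP_Y$ which are compatible in $\PP$ are compatible in $\PP_Y$.

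\smallskip
\emph{Gluing.} Let $Y$ be an initial segment of $L$, $q\in\PP$, and $u\in\PP_Y$ with $u\leq q\rest Y$. Replacing $q\rest Y$ by $u$ in $q$ gives a condition below both $u$ and $q$.

\smallskip
\emph{The ccc.} Suppose that at each common coordinate $p,q\in\PP_Y$ have equal stems and compatible $\QQ$-parts. Combining them coordinatewise changes no stem, and so gives a common extension in $\PP_Y$. By the $\Delta$-system lemma, $\PP_Y$ is ccc.

\smallskip
\emph{Invariance.} An isomorphism $j:Y\to Y'$ induces an isomorphism $\PP_Y\to\PP_{Y'}$, obtained by substituting $j(x)$ for $x$ hereditarily.

\smallskip
Call $p'\in\PP_Z$ a \emph{$Z$-reduction} of $p\in\PP$ if every extension of $p'$ in $\PP_Z$ is compatible with $p$.

\begin{lemma}\label{l.complete}
For all $Y,Z\subseteq L$, every $p\in\PP_Y$ has a $Z$-reduction in $\PP_{Y\cap Z}$. Consequently, $\PP_Z$ is a complete suborder of $\PP_Y$ whenever $Z\subseteq Y$.
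\end{lemma}

\begin{proof}
We argue by $\lhd$-induction on $Y$, for all $Z$ at once. We may assume $p\neq\emptyset$. Let $x=\max\dom p$, $p(x)=(r,t,\Pi)$ and $A=\supp(p)\setminus\{x\}$. By Definition~\ref{d.template}(1) and (2), $A\in\I_x$. So $A\lhd Y$, and $p\rest L_x\in\PP_A$ has a $Z$-reduction $p_0\in\PP_{A\cap Z}$.

If $x\notin Z$, then $p_0$ is a $Z$-reduction of $p$. Indeed, given $q\leq p_0$ in $\PP_Z$, take $u\in\PP_{L_x}$ below $q\rest L_x$ and $p\rest L_x$, and glue $u\cup\{(x,p(x))\}$ to $q$.

Suppose now that $x\in Z$. For $s\supseteq t$ put
\begin{align*}
D_s&=\{a\in\PP_A: a\leq p\rest L_x\text{ and $a$ obeys each promise in $\Pi$ along }s\},\\
E_s&=\{b\in\PP_{A\cap Z}: b\text{ is a $Z$-reduction of some member of }D_s\}.
\end{align*}
Thus $p_0\in E_t$. We claim that
\begin{equation}\label{e.step}
\text{each $b\in E_s$ has an extension lying in $E_{s\conc m}$ for all large $m$.}
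\end{equation}
Since $b$ is compatible with a member of $D_s$, there is $a\leq b$ in $D_s$. For each $(B,\varphi)\in\Pi$ we have $B\subseteq A$, so the antichain $\dom\varphi_s$ is maximal in $\PP_A$ by the inductive hypothesis. We may therefore assume that $a$ extends a member of each of these finitely many antichains. Then $a\in D_{s\conc m}$ for all large $m$. Let $b'\in\PP_{A\cap Z}$ be a $Z$-reduction of $a$. It is compatible with $a$, hence with $b$, and a common extension of $b$ and $b'$ in $\PP_{A\cap Z}$ proves \eqref{e.step}.

We now define a promise $(A\cap Z,\psi)$. For $s\not\supseteq t$, let $\psi_s$ be trivial. For $s\supseteq t$, use \eqref{e.step} to choose $\psi_s$ so that each $b\in\dom\psi_s$ either is incompatible with all members of $E_s$, or lies in $E_{s\conc m}$ for all $m\geq\psi_s(b)$. Let
\[
p'=p_0\cup\bigl\{\bigl(x,(r,t,\{(A\cap Z,\psi)\})\bigr)\bigr\}\in\PP_{Y\cap Z}.
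\]

Suppose $q\leq p'$ is in $\PP_Z$, with $q(x)=(r',t',\Pi')$. We check by induction that $q$ extends a member of $E_{t'\rest k}$ whenever $|t|\leq k\leq|t'|$. For $k=|t|$ this member is $p_0$. Assume the statement for some $k<|t'|$. As $q$ obeys the new promise, it extends some $b$ with $\psi_{t'\rest k}(b)\leq t'(k)$. This $b$ is compatible with a member of $E_{t'\rest k}$, so $b\in E_{t'\rest(k+1)}$.

It follows that $q\rest L_x$ and some member of $D_{t'}$ have a common extension $u\in\PP_{L_x}$. Then $u\cup\{(x,(r',t',\Pi\cup\Pi'))\}$ is a condition below $p$, and gluing it to $q$ gives a common extension of $p$ and $q$.
\end{proof}

\subsection{The generic objects} Let $G$ be $\PP$-generic over the model $W$ in which $\PP$ is defined. By the ccc and Lemma~\ref{l.complete}, every real of $W[G]$ lies in $W[G\cap\PP_A]$ for some countable $A\subseteq L$ in $W$.

\begin{lemma}\label{l.generic}
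Let $x\in L$ and $A\in\I_x$. The union $d_x$ of the stems $t^p_x$, $p\in G$, is an element of $\omega^\omega$ which dominates every real of $W[G\cap\PP_A]$. The conditions $r^p_x$, $p\in G$, generate a filter which is $\QQ$-generic over $W[G\cap\PP_A]$.
\end{lemma}

\begin{proof}
The conditions $p$ with $x\in\dom p$ are dense. Fix one, with $p(x)=(r,t,\Pi)$. By Lemma~\ref{l.complete} we can extend $p\rest L_x$ within $\PP_{L_x}$ below a member of $\dom\varphi_t$ for each $(B,\varphi)\in\Pi$. We can then append any large number to $t$ and glue. So $d_x$ is total.

Let $\dot f$ be a $\PP_A$-name for an element of $\omega^\omega$. For $|s|<|t|$ let $\varphi_s$ be trivial. For $|s|\geq|t|$ let $\varphi_s$ record the values of $\dot f(|s|)$ on a maximal antichain deciding it. Adding $(A,\varphi)$ to $\Pi$ forces $d_x(k)\geq\dot f(k)$ for all $k\geq|t|$.

Finally, let $\dot D$ be a $\PP_A$-name for a dense subset of $\QQ$. Extend $p\rest L_x$ within $\PP_{L_x}$ to force $r'\in\dot D$ for some particular $r'\leq r$, replace $r$ by $r'$, and glue.
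\end{proof}

\section{The model and the basic estimates}

A \emph{label} is an eventually constant sequence $a:\omega\to\lambda^+$, and its \emph{rank} $\rk(a)$ is its eventual value. We order labels lexicographically with alternating directions: if $a$ and $b$ first differ at $m$, then $a<b$ means that $a(m)<b(m)$ when $m$ is even, and that $a(m)>b(m)$ when $m$ is odd.

\begin{definition}\label{d.L}
Let $L$ be the set of sequences $\la\gamma,a_1,\dots,a_n\ra$, where $\gamma<\mu$, $n\geq1$, and the $a_i$ are labels with $\rk(a_1)>\dots>\rk(a_n)=0$. No member of $L$ properly extends another, and we order $L$ lexicographically. Let $\I_x$ consist of the countable $A\subseteq L_x$ such that
\[
\{y(n):y\in A,\ y\rest n=x\rest n\}\ \text{ is well-ordered for every }n<|x|.
\]
\end{definition}

\begin{lemma}
This is a template.
\end{lemma}

\begin{proof}
Clause (1) of Definition~\ref{d.template} is clear. For (2), let $y<x$ first differ at $k$, and let $A\in\I_y$. For $n\leq k$ the displayed set is the same for $x$ as for $y$. For $n>k$ the set for $x$ is empty, because $A\subseteq L_y$.

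Suppose $\la x_k:k<\omega\ra$ violates (3), so that it is strictly decreasing. Assume that $x_l\rest n$ is the same for all $l\geq k$. Then these $x_l$ have length greater than $n$, and $\la x_l(n):l>k\ra$ is nonincreasing with well-ordered range. So it is eventually constant. By induction, $x_l(n)$ has an eventual value for every $n$. For $n\geq1$ these values are labels of strictly decreasing ranks, which is impossible.
\end{proof}

Let $\CC$ be the usual poset adding a sequence $\bar c=\la c_\xi:\xi<\lambda\ra$ of Cohen reals in $2^\omega$. Put $W=V[\bar c]$ and $C=\{c_\xi:\xi<\lambda\}$. The linear order $L$ is the same in $V$ and in $W$. From now on, $\PP$ is the poset of Definition~\ref{d.iteration}, formed in $W$ from the above template and $\QQ=\QQ_C$. Note that it depends on the set $C$, but not on its enumeration. Our forcing is the ccc poset $\CC*\dot\PP$. Let $G$ be $\PP$-generic over $W$.

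\begin{lemma}\label{l.estimates}
In $W[G]$ we have $\mathfrak b=\mathfrak d=\mu$, and there is a cofinitary group of size $\lambda$ which is maximal as an eventually different family of permutations. Hence $\mu\leq\mathfrak a_g\leq\lambda$.
\end{lemma}

\begin{proof}
In $W$, choose pairwise almost disjoint infinite sets $J_\gamma\subseteq\omega$ and points $x_\gamma\in L$ with $x_\gamma(0)=\gamma$, for $\gamma<\mu$. Let $M_\gamma$ be the sparse set added at $x_\gamma$, and form $\G$ as in \S2.

Every countable $A\subseteq L$ in $W$ belongs to $\I_{x_\gamma}$ for all large $\gamma$. So if $f$ is a real of $W[G]$, then by Lemma~\ref{l.generic}, for all large $\gamma$, the function $d_{x_\gamma}$ dominates $f$ and $M_\gamma$ is generic over $W[f]$. As $\mu$ is regular, this gives $\mathfrak b=\mathfrak d=\mu$. By Lemmas~\ref{l.cofinitary} and~\ref{l.maximal}, $\G$ is as required. Distinct elements of a cofinitary group are eventually different, so $\G$ is also a maximal cofinitary group. Finally, $\mathfrak b\leq\mathfrak a_g$ by~\cite{BSZ}.
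\end{proof}

\section{Excluding the intermediate sizes}

It remains to rule out maximal cofinitary groups of size $\kappa$ with $\mu\leq\kappa<\lambda$. Given names for such a group, we select $\omega_1$ of them which look alike and whose supports converge, and we place one more copy at the limit.

\begin{lemma}\label{l.ramsey}
In $V$, let $h_k$, $k<\omega$, be ordinal-valued functions on $\mu$. There is a set of order type $\omega_1$ on which each $h_k$ is constant or strictly increasing.
\end{lemma}

\begin{proof}
Color $\alpha<\beta$ by the least $k$ with $h_k(\alpha)>h_k(\beta)$, and by $\omega$ if there is none. The Erd\H os--Rado theorem gives a homogeneous set of type $\omega_1$, which we identify with $\omega_1$. Its color must be $\omega$, so each $h_k$ is nondecreasing on it. Then each $h_k$ is constant on a tail or strictly increasing on a club. Intersect these countably many sets.
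\end{proof}

\begin{definition}\label{d.convergent}
Let $\bar x_\alpha=\la x^i_\alpha:i<\omega\ra\in L^\omega$ for $\alpha<\omega_1$. The sequence $\la\bar x_\alpha:\alpha<\omega_1\ra$ is \emph{convergent} if
\begin{enumerate}[(a)]
\item the lengths $|x^i_\alpha|$, the order relations among the ordinals $x^i_\alpha(0)$, and the order relations among the labels $x^i_\alpha(n)$, $n\geq1$, do not depend on $\alpha$;
\item each of the functions $\alpha\mapsto x^i_\alpha(0)$ and $\alpha\mapsto x^i_\alpha(n)(m)$, $n\geq1$, is constant or strictly increasing.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l.limit}
In $W$, let $\la\bar x_\alpha:\alpha<\omega_1\ra$ be convergent and let $K\subseteq L$ have size at most $\lambda$. There is $\bar z\in L^\omega$ such that, for every countable $Y\subseteq K$ and all large $\alpha<\omega_1$, the identity on $Y$ together with $x^i_\alpha\mapsto z^i$ is a well-defined isomorphism from $Y\cup\ran\bar x_\alpha$ onto $Y\cup\ran\bar z$.
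\end{lemma}

\begin{proof}
We may assume that $K$ contains every $x^i_\alpha$. Fix $\zeta<\lambda^+$ strictly above the supremum of all ordinals occurring in members of $K$. We first move the labels to their limits, and then the first entries.

\smallskip
\emph{Step 1: the labels.} A \emph{thread} is a sequence $a=\la a_\alpha:\alpha<\omega_1\ra$ which either has the form $a_\alpha=x^i_\alpha(n)$ with $n\geq1$, or is constantly equal to a label occurring in $K$. Say that $a$ \emph{moves at} $m$ if $a_\alpha(m)$ is strictly increasing in $\alpha$. If $a$ moves nowhere, let $a^*=a_0$. Otherwise let $m$ be the first place where it moves, and insert two entries there:
\[
a^*=(a_0\rest m)\conc\la\,\sup_\alpha a_\alpha(m),\ \zeta\,\ra\conc\la a_0(m),a_0(m+1),\dots\ra.
\]
Then $a^*$ is a label of the same rank as $a_0$, with all entries at most $\zeta$.

We claim that for any two threads $a,b$, the labels $a^*,b^*$ compare as $a_\alpha,b_\alpha$ do for all large $\alpha$. This is trivial if neither thread moves. Otherwise let $m$ be the first place where one of them, say $a$, moves. We may assume $a_0\rest m=b_0\rest m$. We have $a^*(m)=\sup_\alpha a_\alpha(m)$ and $b^*(m)=\sup_\alpha b_\alpha(m)$, so the claim holds if these suprema differ. Suppose they are equal.
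\begin{itemize}
\item If $b$ does not move at $m$, then $a_\alpha(m)<b_\alpha(m)$, while $a^*(m+1)=\zeta>b^*(m+1)$. The two comparisons agree, since the direction of the order alternates.
\item If $b$ moves at $m$, then the same two entries were inserted at the same place in $a_0$ and $b_0$. So $a^*,b^*$ compare as $a_0,b_0$ do, and (a) applies.
\end{itemize}

Obtain $y^i_\alpha\in L$ from $x^i_\alpha$ by keeping the first entry and replacing each label by $a^*$, where $a$ is the corresponding thread. Let $Y\subseteq K$ be countable. By the claim, for large $\alpha$ this replacement, together with the identity on the labels occurring in $Y$, is a well-defined strictly increasing map on labels. So the identity on $Y$ together with $x^i_\alpha\mapsto y^i_\alpha$ is an isomorphism onto $Z=Y\cup\{y^i_\alpha:i<\omega\}$.

\smallskip
\emph{Step 2: the first entries.} Only the first entry $\gamma^i_\alpha$ of $y^i_\alpha$ still depends on $\alpha$. If it is constant, let $z^i=y^i_\alpha$. Otherwise obtain $z^i$ from $y^i_\alpha$ by replacing $\gamma^i_\alpha$ with the two entries
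\[
\delta^i=\sup_\alpha\gamma^i_\alpha<\mu\qquad\text{and}\qquad b^i=\la0,\zeta+1,\gamma^i_0,\zeta,\zeta,\dots\ra.
\]
The label $b^i$ has rank $\zeta$, so $z^i\in L$. It lies below every label whose entries are at most $\zeta$. Moreover, the $b^i$ are ordered like the $\gamma^i_\alpha$, and so they form a well-ordered set.

Take $\alpha$ so large that none of the intervals $[\gamma^i_\alpha,\delta^i)$ contains the first entry of a member of $Y$ or one of the constant $\gamma^k_\alpha$. Then the identity on $Y$ together with $y^i_\alpha\mapsto z^i$ is a well-defined map $j$ on $Z$. On the points of $Z$ with a given first entry, $j$ either is the identity or replaces that entry by one fixed pair $\delta^i,b^i$. So it is an isomorphism on each such set of points.

Now let $u,v\in Z$ with $u(0)<v(0)$. If $j(u)=u$, then $j(u)(0)<j(v)(0)$. Otherwise $j(u)$ begins with some $\delta^i,b^i$, and we have $\delta^i\leq j(v)(0)$ and $b^i<j(v)(1)$. Thus $j$ preserves the order. Also, $j(u)$ and $j(v)$ differ either at the first entry, or at the second with $j(u)(1)$ among the $b^i$. It follows that $U=\{u\in Z:u(0)<v(0)\}$ satisfies both $U\in\I_v$ and $j[U]\in\I_{j(v)}$. Every subset of $Z\cap L_v$ is the union of a subset of $U$ and a set of points with first entry $v(0)$. Hence $j$ is an isomorphism, and we compose it with the one from Step~1.
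\end{proof}

\begin{lemma}\label{l.exclude}
If $\mu\leq\kappa<\lambda$, then $W[G]$ contains no maximal cofinitary group of size $\kappa$.
\end{lemma}

\begin{proof}
The final model contains cofinitary groups of size $\kappa$, for instance subgroups of $\Gamma_C$. So we can choose in $V$ names $\dot g_\beta$, $\beta<\kappa$, which the trivial condition of $\CC*\dot\PP$ forces to enumerate without repetitions a cofinitary group, and a maximal one if there is a maximal one of size $\kappa$. We show that this group is not maximal.

\smallskip
\emph{Coding the names.} Regard $\dot g_\beta$ as a $\CC$-name for a nice $\PP$-name, and let $\dot g_\beta[\bar c]$ be that $\PP$-name. As both posets are ccc, there is in $V$ an injective $\bar x_\beta\in L^\omega$, with range $X_\beta$, such that $\dot g_\beta[\bar c]$ is forced to be a $\PP_{X_\beta}$-name. Replace each $x^i_\beta$ by its index $i$, hereditarily, in this name. Antichains are countable and members of $\QQ_C$ are hereditarily countable, so the result is a hereditarily countable set, which we code by a real. This real is the value of a Borel function from $V$ at countably many of the Cohen reals. Thus $V$ contains Borel functions $\Phi_\beta$ and injections $\eta_\beta:\omega\to\lambda$ such that $\CC$ forces
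\begin{equation}\label{e.code}
\dot g_\beta[\bar c]=\tau\bigl(\bar x_\beta,\Phi_\beta(\bar c\circ\eta_\beta)\bigr).
\end{equation}
Here $\tau(\bar x,r)$ denotes the result of decoding the real $r$ and substituting $x^i$ for each index $i$.

\smallskip
\emph{The new name.} In $V$ there are only $2^{\aleph_0}<\mu$ possibilities for $\Phi_\beta$ and for the data in Definition~\ref{d.convergent}(a). Pass to $\mu$ indices on which these are constant, apply Lemma~\ref{l.ramsey}, and renumber the names. We may then assume that $\Phi_\alpha=\Phi$ for all $\alpha<\omega_1$, that $\la\bar x_\alpha:\alpha<\omega_1\ra$ is convergent, and that each $\la\eta_\alpha(k):\alpha<\omega_1\ra$ is constant or strictly increasing.

Define $\eta:\omega\to\lambda$ in $V$ as follows. Where $\eta_\alpha(k)$ is constant, $\eta(k)$ is that constant. At the other places, $\eta$ takes distinct values outside $\bigcup_{\beta<\kappa}\ran\eta_\beta$. This is possible because $\kappa<\lambda$. In $W$, let $\bar z$ be given by Lemma~\ref{l.limit} for $K=\bigcup_{\beta<\kappa}X_\beta$, and put
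\[
\dot g=\tau\bigl(\bar z,\Phi(\bar c\circ\eta)\bigr).
\]

\smallskip
\emph{Comparing it with the old names.} Let $F\subseteq\kappa$ be finite and let $Y=\bigcup_{\beta\in F}X_\beta$. Choose $\alpha\in\omega_1\setminus F$ so large that Lemma~\ref{l.limit} gives an isomorphism $j:Y\cup X_\alpha\to Y\cup\ran\bar z$, and that no nonconstant $\eta_\alpha(k)$ lies in $\bigcup_{\beta\in F}\ran\eta_\beta$. Let $\pi\in V$ be the permutation of $\lambda$ which exchanges $\eta_\alpha(k)$ and $\eta(k)$ for each $k$, and fixes everything else. Then $\pi\circ\eta_\alpha=\eta$, and $\pi\circ\eta_\beta=\eta_\beta$ for $\beta\in F$.

The sequence $\bar c\circ\pi$ is also $\CC$-generic over $V$. It yields the same model $W$ and the same set $C$, and hence the same poset $\PP$. Applying \eqref{e.code} and the choice of the names to this generic sequence, we see that
\[
\dot g_\beta[\bar c]\quad(\beta\in F)\qquad\text{and}\qquad\tau\bigl(\bar x_\alpha,\Phi(\bar c\circ\eta)\bigr)
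\]
are $\PP_{Y\cup X_\alpha}$-names which $\PP$ forces to be distinct permutations generating a cofinitary group. This statement is arithmetical, so by Lemma~\ref{l.complete} it is forced by $\PP_{Y\cup X_\alpha}$. The isomorphism $j$ fixes $\dot g_\beta[\bar c]$ for $\beta\in F$ and sends the last name to $\dot g$. So $\PP_{Y\cup\ran\bar z}$, and therefore $\PP$, forces the same statement about $\dot g_\beta[\bar c]$ $(\beta\in F)$ and $\dot g$.

Since $F$ was arbitrary, $\dot g$ names a permutation outside the given group, and together they generate a cofinitary group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Under CH we have $\mu=\aleph_2$, so every singular cardinal $\lambda$ is above $\mu$. By Lemmas~\ref{l.estimates} and~\ref{l.exclude}, the ccc poset $\CC*\dot\PP$ forces $\mathfrak a_g=\lambda$.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{l.exclude} used little about groups. It applies to any kind of family, existing in size $\kappa$, which is defined by an arithmetical requirement on its finite subsets. Of $\QQ_C$ it used only that this poset is $\sigma$-centered, consists of hereditarily countable sets, and is defined from the set $C$ and parameters in $V$. So $\mathfrak a_p$ and $\mathfrak a_e$ can be treated in the same model. The family of functions below is modeled on that of Horowitz and Shelah~\cite{HS2}.

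\begin{proof}[Proof of Theorem~\ref{t.general}]
Fix in $V$ an injection $\#:2^{<\omega}\to\omega$ with $\#(s)>|s|$. For $c\in C$ let $\varepsilon_c(n)=\#(c\rest n)$ and $B_c=\ran\varepsilon_c$. The $\varepsilon_c$ are pairwise eventually different, and the $B_c$ are pairwise almost disjoint. Let $\QQ'_C=\omega^{<\omega}\times[C]^{<\omega}$, where $(s',F')\leq(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and $s'(n)\neq\varepsilon_c(n)$ whenever $c\in F$ and $|s|\leq n<|s'|$. Carry out the construction with $\QQ=\QQ_C\times\QQ'_C$.

As before, $\mathfrak b=\mathfrak d=\mu$, $\mathfrak a_g=\lambda$ and $\mathfrak a_p\leq\lambda$, and neither $\mathfrak a_e$ nor $\mathfrak a_p$ lies in $[\mu,\lambda)$. Clearly $\mathfrak b\leq\mathfrak a_e$. To see that $\mathfrak b\leq\mathfrak a_p$, let $d$ dominate the members of a family of permutations and their inverses. Repeatedly match the least unmatched $n$ with another unmatched number above $d(n)$. The resulting involution is eventually different from every member of the family.

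It remains to show $\mathfrak a_e\leq\lambda$. Let $h_\gamma$ be the function added by $\QQ'_C$ at $x_\gamma$; it is eventually different from every $\varepsilon_c$. For $c\in C$ let $f_c=\varepsilon_c$, except that $f_{c_\gamma}$ is changed to agree with $h_\gamma$ on $B_{c_\gamma}$, for $\gamma<\mu$. As the $B_c$ are almost disjoint, the $f_c$ are pairwise eventually different.

Let $f\in\omega^\omega$. If $f$ agrees with $\varepsilon_c$ almost everywhere on $B_c$, then for all large $k$ the value $f(\#(c\rest k))$ codes a longer initial segment of $c$. So $c$ is determined by $f$ and a finite string, and there are only countably many such $c$. We can therefore choose $\gamma$ such that $h_\gamma$ is generic over $W[f]$ and
\[
B=\{n\in B_{c_\gamma}:f(n)\neq\varepsilon_{c_\gamma}(n)\}
\]
is infinite. If $f$ agrees with some $\varepsilon_c$ on an infinite subset of $B$, then $c\neq c_\gamma$, so $B\cap B_c$ is finite and $f$ agrees infinitely often with $f_c$. Otherwise, by genericity, $f$ agrees with $h_\gamma$, and hence with $f_{c_\gamma}$, on an infinite subset of $B$. Thus $\{f_c:c\in C\}$ is maximal.
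\end{proof}

The template in~\cite{FT} is built from regular cardinals $\lambda_n$ converging to $\lambda$ such that $\kappa^{\aleph_0}<\lambda_n$ for all $\kappa<\lambda_n$. No such sequence was needed here, and the cofinality of $\lambda$ played no role.

On the other hand, the framework of~\cite{FT} also covers Brendle's theorem on $\mathfrak a$, which we have not reproved. Our argument gives $\mathfrak a\geq\lambda$ in the final model. But the maximality proofs rely on the function $f$ being total, and they do not produce a maximal almost disjoint family of size $\lambda$.

\begin{thebibliography}{99}

\bibitem{Br02} J. Brendle, \emph{Mad families and iteration theory}, in: Logic and Algebra, Contemp. Math. 302, Amer. Math. Soc., 2002, 1--31.

\bibitem{Br03} J. Brendle, \emph{The almost-disjointness number may have countable cofinality}, Trans. Amer. Math. Soc. 355 (2003), 2633--2649.

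\bibitem{BSZ} J. Brendle, O. Spinas and Y. Zhang, \emph{Uniformity of the meager ideal and maximal cofinitary groups}, J. Algebra 232 (2000), 209--225.

\bibitem{FT} V. Fischer and A. T\"ornquist, \emph{Template iterations and maximal cofinitary groups}, Fund. Math. 230 (2015), 205--236; arXiv:1310.3245.

\bibitem{HS1} H. Horowitz and S. Shelah, \emph{A Borel maximal cofinitary group}, J. Symbolic Logic; arXiv:1610.01344.

\bibitem{HS2} H. Horowitz and S. Shelah, \emph{A Borel maximal eventually different family}, Ann. Pure Appl. Logic 175 (2024).

\bibitem{Me} D. A. Mej\'ia, \emph{Template iterations with non-definable ccc forcing notions}, Ann. Pure Appl. Logic 166 (2015), 1071--1109; arXiv:1305.4740.

\bibitem{Sc} D. Schrittesser, \emph{Constructing maximal cofinitary groups}, arXiv:2105.11318.

\bibitem{Sh} S. Shelah, \emph{Two cardinal invariants of the continuum $(\mathfrak d<\mathfrak a)$ and FS linearly ordered iterated forcing}, Acta Math. 192 (2004), 187--223.

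\bibitem{Zh} Y. Zhang, \emph{Maximal cofinitary groups}, Arch. Math. Logic 39 (2000), 41--52.

\end{thebibliography}

\end{document}
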